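\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Thom}{\mathcal{T}_{\mathrm{hom}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[definition]{Remark}

\numberwithin{equation}{section}

\title{A Short Proof of the Classification of\\
  Quasiperiodically Forced Circle Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Poincar\'e's classification of circle homeomorphisms was extended to
  the quasiperiodically forced case by J\"ager and Stark. If the
  deviations from the average rotation are bounded, there is either an
  invariant strip or a semi-conjugacy to an irrational torus
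  translation, according to whether or not the rotation numbers are
  rationally dependent. We give a short proof in which both objects are
  read off from one lower semi-continuous function, given by the
  supremum of the deviations along an orbit. In the independent case
  this function is continuous, by a direct application of Kronecker's
  theorem. In the dependent case a rescaled version is rounded up to an
  integer, and the discontinuity set of the result is the strip. No
  minimal sets or minimal strips are used, nor is the
  Gottschalk--Hedlund theorem. We also prove directly that systems with
  unbounded deviations are topologically transitive.
\end{abstract}


\section{Introduction}

By a classical theorem of Poincar\'e, the rotation number of an
orientation-preserving circle homeomorphism decides between two kinds of
behaviour. A rational value forces a periodic orbit, and an irrational
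one a semi-conjugacy to a rigid rotation. This dichotomy fails for
general torus homeomorphisms, but much of it survives for
\textit{quasiperiodically forced circle homeomorphisms}
\begin{equation}\label{eq:system}
  T:\T^2\to\T^2\ ,\quad (\theta,x)\mapsto(\theta+\omega,T_\theta(x))\ .
\end{equation}
Here $\omega$ is irrational, $T$ is continuous and homotopic to the
identity, and each $T_\theta$ is an orientation-preserving homeomorphism
of the circle. Following \cite{JS}, we write $\Thom$ for this class.

Each $T\in\Thom$ has a fibrewise rotation number $\rho$ \cite{Her}. It
is called \textit{regular} if its lifted orbits stay at bounded distance
from those of the translation by $(\omega,\rho)$. J\"ager and Stark
\cite{JS} obtained the following picture:
\begin{itemize}
\item If $T$ is regular and $\omega,\rho$ are rationally dependent, then
  $T$ has an invariant strip, bounded by regular invariant graphs.
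\item If $T$ is regular and $\omega,\rho$ are rationally independent,
  then $T$ is semi-conjugate to the translation by $(\omega,\rho)$.
\item If $T$ is not regular, then it is topologically transitive.
\end{itemize}
The first two statements form their main theorem
\cite[Thm.~3.1]{JS}, and the third is \cite[Thm.~4.1]{JS}.

The original proof of the main theorem rests on a theory of reflexive
semi-continuous graphs and minimal strips. In the dependent case a strip
is found for an iterate of $T$ on a finite cover, and minimal strips are
used to bring it down to $\T^2$. In the independent case the
semi-conjugacy is assembled from a one-parameter family of minimal
strips, which first have to be shown to be disjoint.

The shortest later proof known to us is that of Aliste-Prieto and
J\"ager \cite[Section~2]{AJ}. It applies to a wider class of systems,
but treats only the independent case. They define a candidate for the
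semi-conjugacy by the upper limit of the deviations, and obtain its
continuity on a minimal set from the Gottschalk--Hedlund theorem
\cite{GH}. They then show that it maps the minimal set onto the whole
space and is therefore constant on the gaps of that set in each fibre.
Continuity everywhere follows from a compactness argument with the
endpoints of the gaps.

Our aim is to prove both cases without any of these intermediate
objects. Given a lift $F$ of $T$ to the plane, we work throughout with
\[
  H(\theta,x)\ =\ \sup_{n\in\Z}\,\bigl(F^n_\theta(x)-n\rho\bigr)\ .
\]
This formula is not new. It is familiar from the Gottschalk--Hedlund
theorem and from Ghys' construction of semi-conjugacies between circle
actions (see \cite{BFH}). J\"ager \cite[Section~2]{Jae} applies it on
minimal sets of torus homeomorphisms, and the idea of combining such a
formula with the order on the fibres is taken from \cite{AJ}. What we
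add is the way $H$ is used. A lower semi-continuous function is nearly
constant on the open set where it nearly attains its supremum, and the
lifts of the iterates of $T$ move this set around while changing $H$
only by constants. In the independent case, this and the order on the
fibres give the continuity of $H$ in a few lines. In the dependent case
the same observation, applied to an integer-valued function made from
$H$, produces the complement of the strip. The disjointness needed to
project it to $\T^2$ is automatic, because we are dealing with level
sets of a function.

Section~\ref{Preliminaries} recalls the definitions and proves one
elementary estimate. The main theorem is proved in
Section~\ref{Regular}, and transitivity in Section~\ref{Irregular}.
Besides the existence of $\rho$, which is needed to state the results,
these proofs use only Kronecker's theorem and elementary topology.


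\section{Preliminaries}\label{Preliminaries}

\subsection{Notation}

Let $\T^d=\R^d/\Z^d$. We write $\pi:\R^2\to\T^2$ for the quotient map,
$\pi_1$ for the first coordinate, and $A_\theta=\{x\mid(\theta,x)\in
A\}$ for the fibres of a set $A$.

Fix $T\in\Thom$ and a lift $F:\R^2\to\R^2$. Regarding $\omega$ as a real
number, we write $F^n(\theta,x)=(\theta+n\omega,F^n_\theta(x))$ for
$n\in\Z$. All the maps $F^n_\theta$ are increasing. Since $T$ is
homotopic to the identity, the homeomorphism $F$ commutes with integer
translations. Hence
\[
  G\ :=\ \{\,F^n+(i,j)\mid n,i,j\in\Z\,\}
\]
is a group of homeomorphisms of the plane.

\subsection{Invariant Strips and Regular Invariant Graphs}

The objects which take the place of periodic orbits are defined in
\cite[Section~2.3]{JS}, following \cite{JK}.

\begin{definition}[$q$-Curves]\label{def:curves}
  Let $q\geq1$ and $k$ be integers, and let $\gamma:\R\to\R$ be
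  continuous with
  \[
    \gamma(\theta+q)=\gamma(\theta)+k\quad\text{and}\quad
    \gamma(\theta+i)-\gamma(\theta)\notin\Z
    \qquad(\theta\in\R,\ i=1,\ldots,q-1)\ .
  \]
  The image of the graph of $\gamma$ under $\pi$ is called a $q$-curve.
  It meets each fibre of $\T^2$ in exactly $q$ points.
\end{definition}

\begin{definition}[Tubes, Strips, Regular Graphs]\label{def:tubes}
  Let $U\subseteq\T^2$ be open, and suppose that
  \begin{itemize}
  \item[(i)] $U$ contains a $q$-curve, and each fibre of $U$ is a
    disjoint union of $q$ open arcs, each containing one point of that
    curve;
  \item[(ii)] $U,T(U),\ldots,T^{p-1}(U)$ are pairwise disjoint and
    $T^p(U)=U$.
  \end{itemize}
  Then $U\cup\ldots\cup T^{p-1}(U)$ is called a $p,q$-invariant open
  tube, and its complement a $p,q$-invariant strip. The $pq$-valued
  function which assigns to $\theta$ the right endpoints of the arcs of
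  the tube above $\theta$ is called a regular $p,q$-invariant graph, and
  so is the one given by the left endpoints.
\end{definition}

Thus a tube provides both a strip and a regular invariant graph.

\subsection{Fibrewise Rotation Numbers and Deviations}

Herman \cite{Her} showed that the limit
\begin{equation}\label{eq:rho}
  \rho\ =\ \lim_{n\to\infty}\frac1n\bigl(F^n_\theta(x)-x\bigr)
\end{equation}
exists and has the same value for all $(\theta,x)\in\R^2$. We call
$\omega$ and $\rho$ \textit{rationally dependent} if $1,\omega,\rho$ are
linearly dependent over $\Q$. As $\omega$ is irrational, this means that
$\rho\in\Q\omega+\Q$. Otherwise they are \textit{rationally
independent}, and Kronecker's theorem states that the vectors
$(n\omega+i,n\rho+j)$ with $n,i,j\in\Z$ are then dense in $\R^2$. The
translation of $\T^2$ by $(\omega,\rho)$ is denoted by
$R_{\omega,\rho}$.

The \textit{deviations} $D_n(\theta,x):=F^n_\theta(x)-x-n\rho$ are
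continuous, $\Z^2$-periodic and independent of the choice of lift. For
all $n,m\in\Z$ they satisfy
\begin{gather}
  D_{n+m}\ =\ D_m+D_n\circ F^m\ , \label{eq:cocycle}\\
  |D_n(\theta,x)-D_n(\theta,y)|\ \leq\ 1\ . \label{eq:fibre}
\end{gather}
For (\ref{eq:fibre}) we may assume $x\leq y\leq x+1$ by periodicity, and
then $y-x$ and $F^n_\theta(y)-F^n_\theta(x)$ both lie in $[0,1]$.

\begin{definition}[Regular Systems]
  $T$ is regular if $\sup_{n\geq0}|D_n(z)|<\infty$ for every
  $z\in\R^2$, and irregular if not.
\end{definition}

The bound is then uniform, and it is enough to check a single orbit.
This is known from \cite{SFGP} and \cite[Section~2.4]{JS}, and we
include a proof.

\begin{lem}\label{lem:uniform}
  Suppose $|D_n(z_0)|\leq c$ for some $z_0=(\theta_0,x_0)$ and all
  $n\geq0$. Then $|D_n|\leq 2c+1$ on $\R^2$ for all $n\in\Z$.
\end{lem}

\begin{proof}
  Let $n\geq0$. By (\ref{eq:cocycle}) we have $|D_n(F^mz_0)|\leq2c$ for
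  all $m\geq0$. So by (\ref{eq:fibre}), $|D_n|\leq2c+1$ on the fibres
  above $\theta_0+m\omega+\Z$. These fibres are dense and $D_n$ is
  continuous, so the bound holds everywhere. Negative times are covered
  by $D_{-n}=-D_n\circ F^{-n}$.
\end{proof}


\section{The Regular Case}\label{Regular}

We can now prove the main theorem of \cite{JS}.\footnote{In the arXiv
  version of \cite[Thm.~3.1]{JS} the words `dependent' and `independent'
  are interchanged. The abstract and the proof given there show that
  this is a misprint.}

\begin{thm}[J\"ager and Stark]\label{thm:regular}
  Let $T\in\Thom$ be regular.
  \begin{itemize}
  \item[(a)] If $\omega$ and $\rho$ are rationally dependent, then for
    some $p,q\geq1$ there is a $p,q$-invariant open tube, and hence an
    invariant strip and a regular invariant graph.
  \item[(b)] If $\omega$ and $\rho$ are rationally independent, then
    there is a continuous surjection $h:\T^2\to\T^2$ with $h\circ
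    T=R_{\omega,\rho}\circ h$ and $\pi_1\circ h=\pi_1$, whose fibre maps
    $h_\theta$ are all order-preserving.
  \end{itemize}
\end{thm}

\begin{proof}
  Define
  \[
    H(\theta,x)\ :=\ \sup_{n\in\Z}\,\bigl(F^n_\theta(x)-n\rho\bigr)
    \ =\ x+\sup_{n\in\Z}D_n(\theta,x)\ .
  \]
  By Lemma~\ref{lem:uniform}, $H(\theta,x)-x$ is bounded. As a supremum
  of continuous functions which increase in $x$, the function $H$ is
  lower semi-continuous on $\R^2$ and non-decreasing in $x$. For
  $g=F^n+(i,j)\in G$ we have
  \begin{equation}\label{eq:H}
    \pi_1\circ g\ =\ \pi_1+n\omega+i\qquad\text{and}\qquad
    H\circ g\ =\ H+n\rho+j\ ,
  \end{equation}
  the second identity by shifting the index in the supremum.

  \medskip\noindent
  (a) Since $\rho\in\Q\omega+\Q$, we can write
  \begin{equation}\label{eq:pq}
    q\rho-k\omega\ =\ \frac lp\qquad\text{with }\ p,q\geq1\ ,\quad
    \gcd(k,q)=\gcd(l,p)=1\ .
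  \end{equation}
  For the translation $R_{\omega,\rho}$, the lines
  $p(qx-k\theta)\in\Z$ project to an invariant strip. We imitate this
  with $H$ in place of $x$, and let
  \[
    N(\theta,x)\ :=\ \bigl\lceil\,p\,(qH(\theta,x)-k\theta)\,\bigr\rceil
    \ ,\qquad V^m\ :=\ \operatorname{int}N^{-1}(m)\quad(m\in\Z)\ .
  \]
  Rounding up is monotone and lower semi-continuous. Hence $N$, like
  $H$, is lower semi-continuous, non-decreasing in $x$ and bounded on
  bounded sets. The open sets $V^m$ are pairwise disjoint, and
  (\ref{eq:H}) and (\ref{eq:pq}) give
  \begin{equation}\label{eq:V}
    g(V^m)\ =\ V^{m+nl+p(qj-ki)}\qquad\text{for }g=F^n+(i,j)\ .
  \end{equation}
  By coprimality, $qj-ki$ takes all integer values, and so does
  $nl+p(qj-ki)$. Thus $G$ permutes the $V^m$ transitively. We show that
  $U:=\pi(V^0)$ satisfies Definition~\ref{def:tubes}.

  \medskip\noindent
  \textbf{Step 1:} \textit{Every fibre of $V^0$ is a non-empty bounded
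    open interval.}

  On the open unit disc $N$ has a largest value $m$, and it takes this
  value on the open subset where $N>m-1$. So $V^m\neq\emptyset$, and
  therefore $V^0\neq\emptyset$. Choose integers $i_0,j_0$ with
  $qj_0-ki_0=-l$. By (\ref{eq:V}), $V^0$ is invariant under the
  translation by $(q,k)$ and under $F^p+(i_0,j_0)$. Hence $\pi_1(V^0)$
  defines a non-empty open subset of $\R/q\Z$ which is invariant under
  the irrational rotation by $p\omega+i_0$. It follows that
  $\pi_1(V^0)=\R$.

  If $x<y$ both lie in $V^0_\theta$, then $N=0$ on $I\times\{x,y\}$ for
  some open interval $I\ni\theta$. By monotonicity $N=0$ on
  $I\times[x,y]$, so $[x,y]\subseteq V^0_\theta$. Finally, $V^0_\theta$
  is bounded because $H(\theta,x)-x$ is.

  \medskip\noindent
  \textbf{Step 2:} \textit{$V^0$ contains the graph of a continuous
    function with $\gamma(\theta+q)=\gamma(\theta)+k$.}

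  The sets $O_c:=\{\theta\mid k\theta/q+c\in V^0_\theta\}$, $c\in\R$,
  are open and $q$-periodic, and they cover $\R$. Take a finite
  partition of unity $(\beta_c)$ on $\R/q\Z$ subordinate to this cover,
  and put $\gamma(\theta):=\sum_c\beta_c(\theta)\,(k\theta/q+c)$. This
  is a convex combination of points of the interval $V^0_\theta$, and so
  lies in $V^0_\theta$.

  \medskip\noindent
  \textbf{Step 3:} \textit{Projection to the torus.}

  By (\ref{eq:V}), the translate $V^0+(i,j)$ equals $V^0$ if
  $(i,j)\in\Z\cdot(q,k)$, and is disjoint from $V^0$ for all other
  $(i,j)\in\Z^2$. Hence $\pi$ maps the part of $V^0$ above
  $\theta,\theta+1,\ldots,\theta+q-1$ bijectively onto the part of $U$
  above $\theta\bmod1$. The latter therefore consists of $q$ disjoint
  open arcs, which contain the points
  $\gamma(\theta),\ldots,\gamma(\theta+q-1)\bmod1$, respectively. In
  particular these points are distinct, so $\gamma$ defines a $q$-curve
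  and (i) holds. Again by (\ref{eq:V}),
  \[
    \pi^{-1}(T^n(U))\ =\ \bigcup_{m\,\in\, nl+p\Z}V^m\ .
  \]
  As $\gcd(l,p)=1$, this gives (ii).

  \medskip\noindent
  (b) We show that $H$ is also upper semi-continuous. Let
  $s:=\sup_\theta H(\theta,0)$. By monotonicity, $H\leq s$ on the open
  half-plane $P:=\{(\theta,x)\mid x<0\}$. Fix $z\in\R^2$ and $\eps>0$.
  The set $\{\theta\mid H(\theta,0)>s-\eps\}$ is open and non-empty. So
  by (\ref{eq:H}) and Kronecker's theorem there is $g\in G$ such that
  the point $(\theta,x):=g(z)$ satisfies
  \[
    s-2\eps\ <\ H(\theta,x)\ <\ s-\eps\ <\ H(\theta,0)\ .
  \]
  Monotonicity forces $x<0$. Thus $g^{-1}(P)$ is a neighbourhood of $z$,
  and for every $w$ in it
  \[
    H(w)-H(z)\ =\ H(g(w))-H(g(z))\ <\ s-(s-2\eps)\ =\ 2\eps\ .
  \]
  Hence $H$ is continuous. By (\ref{eq:H}), the map
  $(\theta,x)\mapsto(\theta,H(\theta,x))$ descends to a continuous map
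  $h:\T^2\to\T^2$ with $h\circ T=R_{\omega,\rho}\circ h$. Its fibre maps
  are order-preserving and of degree one, so in particular $h$ is onto.
\end{proof}

\begin{rem}
  (a) The construction is explicit: the strip is the projection of the
  set of discontinuities of $N$, and $p$ and $q$ are given by
  (\ref{eq:pq}). That the rotation numbers determine $p$ and $q$ is
  known from \cite{JK}.

  (b) In \cite{JS}, general invariant graphs are required to be
  measurable and indecomposable. The graph found above has these
  properties. Indeed, $\varphi(\theta):=\sup V^0_\theta$ is lower
  semi-continuous, and $\theta\mapsto\pi(\theta,\varphi(\theta))$ maps
  $\R/q\Z$ bijectively onto the set of right endpoints of the arcs of
  $U$. This map conjugates the rotation by $p\omega+i_0$ to the
  restriction of $T^p$. All positive iterates of that rotation are
  ergodic. So the graph consists of $p$ cyclically permuted $q$-valued
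  pieces, none of which splits into measurable periodic subgraphs.

  (c) The proof of part (b) does not depend on the base being a circle.
  It applies unchanged to a lifted skew product over a homeomorphism
  $\sigma$ of a compact metric space, provided that the deviations are
  uniformly bounded and $(\theta,x)\mapsto(\sigma(\theta),x+\rho\bmod1)$
  is minimal. This is the discrete-time setting of
  \cite[Section~4.1]{AJ}.
\end{rem}


\section{The Irregular Case}\label{Irregular}

The proof of transitivity in \cite{JS} uses results of \cite{SFGP} on
the existence of orbits whose deviations are bounded above and of others
whose deviations are not. A curve joining two such orbits is stretched
vertically until it has to cross a given one. We keep this crossing
argument, but run it in the contrapositive, where no special orbits are
needed.

\begin{thm}[J\"ager and Stark]\label{thm:irregular}
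  Every irregular $T\in\Thom$ is topologically transitive: for any
  non-empty open sets $U,V\subseteq\T^2$ there is $n\geq1$ with
  $T^n(U)\cap V\neq\emptyset$.
\end{thm}

\begin{proof}
  Suppose that $T^n(U)\cap V=\emptyset$ for all $n\geq1$. Choose
  horizontal segments $I\times\{x\}\subseteq\pi^{-1}(U)$ and
  $J\times\{y\}\subseteq\pi^{-1}(V)$, where $I$ and $J$ are open
  intervals of lengths $\delta$ and $2\delta$. Choose $L$ such that
  $\{\omega,2\omega,\ldots,L\omega\}+\Z$ meets every open interval of
  length $\delta$, and let $M$ be a bound for $|D_1|,\ldots,|D_L|$.

  Call $n\geq1$ \textit{good} if $I+n\omega$ is contained in an integer
  translate of $J$. For good $n$, the continuous function $\theta\mapsto
  F^n_\theta(x)$ on $I$ omits the values $y+\Z$, and so varies by at
  most $1$. By (\ref{eq:fibre}) and periodicity, $D_n$ varies by at most
  $3$ on $(I+\Z)\times\R$. Every $z\in\R^2$ has an iterate $F^mz$ in
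  this set with $1\leq m\leq L$, and by (\ref{eq:cocycle})
  \[
    |D_n(F^mz)-D_n(z)|\ =\ |D_m(F^nz)-D_m(z)|\ \leq\ 2M\ .
  \]
  Hence $D_n$ varies by at most $3+4M$ on $\R^2$. Moreover, $D_n$ has a
  zero. Otherwise, being continuous and periodic, it would have constant
  sign and be bounded away from $0$. Then
  $D_{rn}=\sum_{j=0}^{r-1}D_n\circ F^{jn}$ would grow linearly in $r$,
  contradicting (\ref{eq:rho}). So $|D_n|\leq3+4M$ for all good $n$.

  For arbitrary $n\geq0$, the choice of $L$ provides $m\in\{1,\ldots,L\}$
  such that $n+m$ is good. Then $|D_n|=|D_{n+m}-D_m\circ F^n|\leq3+5M$,
  and $T$ is regular.
\end{proof}

Together, Theorems~\ref{thm:regular} and~\ref{thm:irregular} give all
three statements listed in the introduction.


\end{document}
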